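\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\title{\Large\bf Two pebbles per level: a simple list traversal synopsis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matias and Porat on two-way traversal of a
read-only unidirectional list. If $n$ is the farthest position reached, then $\lg n$
pebbles suffice to support any sequence of forward and back steps. A back-step to
distance $i$ from position $n$ takes $O(\log i)$ time in the worst case, and a forward
step takes $O(1)$ time in the worst case and $1+\epsilon$ amortized time.

The algorithm keeps two pebbles for each power of a fixed base. It has five lines, and
its correctness rests on one inequality. The bounds on pebbles, memory and forward
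overhead all follow by taking the base large enough. The same inequality gives a
time-memory trade-off of $O(k)$ against $O(kn^{1/k})$, in both directions.
\end{abstract}

\section{Introduction}

A pointer into a unidirectional list can only move forward. To step back without
modifying the list, one must start from a pointer that was left behind and walk forward
again. Leaving a pointer at every node costs linear memory, and leaving one only at the
head costs linear time. The natural compromise is to leave pointers at geometrically
growing distances. The difficulty is to keep them in place when the user may change
direction at any moment, every step has a worst-case time bound, and forward steps
have almost no time to spare.

We work in the model of Matias and Porat~\cite{MP}. The nodes are numbered
$0,1,2,\ldots$ and are accessed through pointers called \emph{pebbles}. In constant time
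a pebble can be copied, or advanced to the next node; the latter is a \emph{list-step}.
The bookkeeping, or \emph{synopsis}, is kept on a RAM with unit-cost arithmetic.
The current position is $x$, initially $0$, and $n$ is the largest position reached
so far. For a back-step from $x\ge1$ we put $i=n-(x-1)$. We write $\lg$ for $\log_2$,
and read $O(\log i)$ as $O(1+\log i)$.

\subsection{Main results}

We reprove the main theorem of~\cite{MP} (Theorem~4.5 there), with all of its bounds,
as Theorem~\ref{thm:main}. Back-steps take $O(\log i)$ time in the worst case. A forward
step makes a single list-step, and takes $O(1)$ worst-case and $1+\epsilon$ amortized
time. The algorithm uses $\lg n$ pebbles and does not know $n$ in advance. Its memory is
$\lg n+O(1)$ words of $\lg n+O(1)$ bits, where~\cite{MP} allows $1.5\lg n$ words of
$\lg n+O(\log\log n)$ bits. No outside result is used.

Three choices make the proof short. First, the pebbles of different levels are assigned
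to \emph{disjoint} arithmetic progressions, so a forward step concerns at most one level.
Second, the invariant is only an \emph{upper bound} on the unfinished work of a level,
and moving forward relaxes this bound. A change of direction therefore needs no
treatment. Third, a level has two pebbles \emph{whatever the base}, so the number of
pebbles is reduced by enlarging the base. The price is a larger constant
inside $O(\log i)$.

We also derive the trade-offs of $O(kn^{1/k})$ worst-case time with $2k$ pebbles, and
$O(k)$ worst-case time with $O(kn^{1/k})$ pebbles. For the first of these, Section~5
of~\cite{MP} uses $3k$ pebbles and remarks that this can be lowered to $k$. That remark
is separate from the main theorem, and we do not prove it.

\subsection{Applications}

The nodes may be the successive states of a program whose input is recorded, or the
successive values of a hash chain. A pebble is then a stored state or value, and copying
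it counts as one operation. The rollback theorem of~\cite{MP} is
Theorem~\ref{thm:main} read in this way: a program with memory $M$ and running time $T$
can be made to support rollback within memory $O(M\log T)$.

\subsection{Related work}

The closest work is~\cite{MP}, which contains the only earlier proof of the full theorem
known to us. It lays the list out in pre-order on a virtual binary tree and moves pebbles
of three colors, allocated through a recycling-bin structure. The pebble count is brought
from $3\lg n$ to $2\lg n$ and then to $\lg n$. Further arguments undo the background work
lazily during forward steps, let delayed pebbles catch up, and enlarge the tree.
These constructions are not needed here. We do keep four ideas from that paper:
rebuilding pebbles in the background, leaving distant levels idle while $i$ is small,
using a larger base for the trade-off, and doing bookkeeping only once per block of
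forward steps.

Ben-Amram and Petersen~\cite{BP} gave the earlier multi-level algorithm for two-way
traversal, and a lower bound. As reported in~\cite{MP}, with logarithmic memory their
algorithm takes $O(\log n)$ time per step in both directions. We claim no novelty for
keeping a constant number of pointers at each scale.

Background rebuilding also underlies the hash-chain algorithms of Jakobsson~\cite{J},
Coppersmith and Jakobsson~\cite{CJ}, and, for a general base, Sella~\cite{Se}.
Schoenmakers~\cite{Sch} gives a concise recursive treatment, with $k$ pebbles and
$\lceil k/2\rceil$ list-steps per back-step on a chain of length $2^k$. These algorithms
reverse a prepared chain once, with no interleaved forward steps. The compressed stack of
Barba et al.~\cite{BKLSS} keeps two blocks per level and rebuilds older blocks on demand,
with a bound on the total time. Our tables in Section~\ref{sec:tradeoff} resemble it.

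Letting the trailing zeros of the position select the one pointer to be overwritten goes
back at least to Gosper's cycle detector~\cite[Item 132]{HAKMEM}. The run-length counter
in Section~\ref{sec:ram} is standard (see~\cite[Chapter 9]{O}), as is loop unrolling.

\subsection{Outline}

Section~\ref{sec:ds} defines the data structure. Section~\ref{sec:alg} gives the
algorithm and its invariant. Section~\ref{sec:ram} accounts for time and memory on a RAM
and completes the proof of the main theorem. Section~\ref{sec:tradeoff} treats the
trade-off, and Section~\ref{sec:end} concludes.

\section{The anchor and runner data structure}\label{sec:ds}

Every pebble is stored together with its position, and we use one symbol for both.
To avoid boundary cases, we extend the list by imaginary nodes $-1,-2,\ldots$.
A pebble with a negative position actually points to the head, and advancing it only
increments the stored position.

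Fix an integer base $b\ge6$. For each \emph{level} $j\ge1$, the \emph{$j$-marks} are
the integers
\[
   z\equiv -b^{j-1}\pmod{b^j}.
\]
Consecutive $j$-marks are $b^j$ apart. A $j$-mark is divisible by $b^{j-1}$ but not
by $b^j$, so \emph{no integer is a mark of two levels}.

One pebble stays on the head, and the \emph{cursor} $C$ is on node $x$. Level $j$ has two
pebbles. Its \emph{anchor} $A_j$ is on the largest $j$-mark that is at most $x$. Its
\emph{runner} $R_j$ is on the preceding $j$-mark, $A_j-b^j$, or is on its way there from
behind. The distance that the runner still has to cover is its \emph{lag},
\[
   \ell_j=A_j-b^j-R_j .
\]
Initially $A_j=-b^{j-1}$ and $\ell_j=0$. For now we imagine that all levels exist;
Section~\ref{sec:open} shows that few have to be stored.

For example, let $b=10$ and walk forward to $2945$. The pairs $(R_j,A_j)$ for $j=1,2,3$
are $(2929,2939)$, $(2790,2890)$ and $(1900,2900)$. Now walk back. On leaving $2900$,
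the anchor $A_3$ drops to $1900$. On leaving $2890$, the anchor $A_2$ drops to $2790$,
and $R_2$ sets out from $A_3$ toward $2690$. It must arrive somewhat before the cursor
reaches $2790$, because on leaving $2799$ the runner $R_1$ needs a starting point for its
trip to $2779$.

\section{The list pebbling algorithm}\label{sec:alg}

\subsection{Forward and back steps}

We write $P\gets Q$ for replacing pebble $P$ by a copy of $Q$.

\textbf{Forward step.}
\begin{enumerate}
\item[F1.] Advance $C$ and increment $x$.
\item[F2.] If $x$ is a $j$-mark, set $R_j\gets A_j$ and then $A_j\gets C$.
\end{enumerate}

\textbf{Back-step.}
\begin{enumerate}
\item[B1.] If $x$ is a $j$-mark, set $A_j\gets R_j$ and then
$R_j\gets\begin{cases}A_{j+1}&\text{if }A_{j+1}\le x-2b^j,\\ R_{j+1}&\text{otherwise.}\end{cases}$
\item[B2.] For every $j$ with $x\le n-b^{j-1}$, advance $R_j$ by $\min(2b,\ell_j)$ nodes.
\item[B3.] Decrement $x$, set $C\gets A_1$, and advance $C$ to $x$.
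\end{enumerate}

\subsection{The runners arrive on time}

We want $R_j$ to be in place by the time the cursor is down to $A_j+2b^{j-1}$.
Define the \emph{slack}
\[
   \sigma_j=\min(x,\;n-b^{j-1})-A_j-2b^{j-1}.
\]
When positive, this is the number of times B2 would serve level $j$ if the user went
straight back to that position.

\begin{lemma}\label{lem:inv}
After any sequence of steps, and for every $j$, the anchor $A_j$ is the largest $j$-mark
that is at most $x$, and
\begin{equation}\label{eq:inv}
   0\le \ell_j\le 2b\max(0,\sigma_j).
\end{equation}
\end{lemma}

\begin{proof}
The statement holds initially, and we show that each step preserves it.
Note that~\eqref{eq:inv} implies
\begin{equation}\label{eq:ready}
   R_j=A_j-b^j\qquad\text{whenever}\qquad x-A_j\le 2b^{j-1}.
\end{equation}

\emph{A forward step.} If the new position is a $j$-mark, then the old anchor is the
preceding $j$-mark, so F2 sets the anchor correctly and makes $\ell_j=0$. At every other
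level the pebbles stay, and the slack does not decrease, since neither $x$ nor $n$ does.

\emph{Line B1 of a back-step from $x$.} We show that after this line each anchor is
correct for position $x-1$, while~\eqref{eq:inv} still holds with the undecremented $x$.
Only a level $j$ with $A_j=x$ needs attention. By~\eqref{eq:ready} its runner is on
$x-b^j$, which is the correct new anchor. The new target of the runner is $t=x-2b^j$,
and there are two cases.
\begin{itemize}
\item If $A_{j+1}\le t$, the runner starts at $A_{j+1}$, which exceeds $x-b^{j+1}$.
\item If $t<A_{j+1}\le x$, then~\eqref{eq:ready} applies to level $j+1$, so the runner
starts at $A_{j+1}-b^{j+1}$. This is at most $x-b^{j+1}\le t$.
\end{itemize}
In both cases it starts in $(t-b^{j+1},t]$, so $0\le\ell_j<b^{j+1}$. As $n\ge x$ and
$b\ge6$, the new slack satisfies
\begin{equation}\label{eq:slack}
   \sigma_j\ \ge\ (x-b^{j-1})-(x-b^j)-2b^{j-1}\ =\ b^j-3b^{j-1}\ \ge\ b^j/2 .
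\end{equation}
Hence $\ell_j<2b\sigma_j$.

\emph{Lines B2 and B3.} Consider any level $j$, with $x$ still denoting the old position.
If $x>n-b^{j-1}$, then B2 skips the level, and decrementing $x$ does not change
$\sigma_j$. Otherwise $\sigma_j$ drops by one, while $\ell_j$ drops by $2b$ or becomes
zero. Either way~\eqref{eq:inv} is preserved.
\end{proof}

In particular, B3 finds $A_1$ at most $b-1$ nodes behind the new position, so the cursor
ends on the correct node. The condition in B2 is equivalent to $b^{j-1}<i$, which holds
for the first $\lceil\log_b i\rceil$ levels. This proves:

\begin{theorem}\label{thm:steps}
The algorithm correctly executes every sequence of forward and back steps. It makes one
list-step per forward step, and fewer than $2b\lceil\log_b i\rceil+b$ per back-step.
\end{theorem}

\section{Implementing the traversal synopsis}\label{sec:ram}

The value $n$ is used only by back-steps, so it suffices to set $n:=\max(n,x)$ at the
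start of each of them. It remains to recognize marks, to store the levels, and to bound
the forward overhead.

\subsection{Recognizing marks in $O(1)$ time}

\begin{claim}\label{cl:counter}
In $O(1)$ worst-case time per step, independently of $b$, one can determine whether the
position $x>0$ is a mark, and of which level.
\end{claim}

\begin{proof}
Keep $x$ as $bq+r$ with $0\le r<b$. Keep also the base-$b$ digits of $q$ as a stack of
pairs (digit, length), one for each maximal run of equal digits, with the least
significant run on top. Incrementing $q$ turns its trailing digits $b-1$, if any, into
zeros, and adds one to the preceding digit (possibly a leading zero). Decrementing is the
reverse. Each is done by popping at most three runs, editing and merging them, and pushing
the result.

Now $x$ is a $1$-mark exactly when $r=b-1$. It is a $j$-mark with $j\ge2$ exactly when
$r=0$ and $q$ ends with the digit $b-1$ followed by $j-2$ zeros. This can be read from
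the top two runs.
\end{proof}

\subsection{Bounding the pebbles and the memory}\label{sec:open}

Call level $j$ \emph{open} once the cursor has reached its first positive mark,
$(b-1)b^{j-1}$. Until then F2 and B1 do not change the level, and neither does B2, since
the lag is zero. So its pebbles are still at their initial negative positions.

We store only the open levels $1,\ldots,L$, each with its power $b^j$, and B2 never looks
beyond level $L$. The only other level ever accessed is $L+1$. Its pebbles are supplied by
the head pebble, with positions $-b^L$ and $-b^L-b^{L+1}$. Thus reading this level in B1,
or opening it in F2, takes $O(1)$ time. With Claim~\ref{cl:counter} and
Theorem~\ref{thm:steps}, it follows that in the worst case
\begin{equation}\label{eq:time}
\text{a forward step takes $O(1)$ time, and a back-step takes $O(b(1+\log_b i))$ time.}
\end{equation}

\begin{claim}\label{cl:space}
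For $n\ge1$ we have $(b-1)^L\le n$. The algorithm uses $2L+2$ pebbles and $7L+O(1)$ words
of $\lg n+O(\log b)$ bits.
\end{claim}

\begin{proof}
If $L\ge1$ then $n\ge(b-1)b^{L-1}\ge(b-1)^L$. The pebbles are the head, the cursor, and two
per open level. A level takes five words: two pebble identifiers, two positions, and
$b^j$. Since level $L+1$ is not open, $q<b^L$, so the stack has at most $L$ entries of two
words each. Apart from $O(1)$ registers, everything therefore fits in one array of
seven-word records, whose $j$th record holds level $j$ and the $j$th stack cell. All stored
numbers have absolute value $O(b^{L+1})=O(bn)$.
\end{proof}

\subsection{Obtaining $\epsilon$ overhead in forward steps}\label{sec:eps}

The unit of time here is a forward step of a plain traversal, which keeps no synopsis.
Unless it arrives at $r=b-1$ or $r=0$, a forward step of our algorithm only advances $C$
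and increments $r$. Even the increment can be saved: unroll the main loop $b$ times, so
that $r$ is held in the program counter. The two exceptional steps in each period cost at
most $c$ additional units each, where $c$ does not depend on $b$.

A maximal run of $m$ consecutive forward steps thus takes time at most
\[
   m+2c\lceil m/b\rceil\ \le\ (1+2c/b)\,m+2c .
\]
We charge the final constant $2c$ to the back-step preceding the run, or to the
initialization. The amortized time per forward step is then at most $1+2c/b$.
(The same charge is implicit in~\cite{MP}, since a user may cross one block boundary
repeatedly.)

We now have the main theorem.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, any sequence of forward and back steps on a read-only
unidirectional list can be supported on a RAM, without advance knowledge of $n$, so that:
\begin{enumerate}
\item[(i)] a back-step to distance $i$ from the farthest position takes $O(\log i)$ time
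in the worst case;
\item[(ii)] a forward step makes one list-step, and takes $O(1)$ time in the worst case and
$1+\epsilon$ amortized time;
\item[(iii)] at most $\max(2,\lg n)$ pebbles are used, including the head and the cursor;
\item[(iv)] the memory is at most $\lg n+O(1)$ words of $\lg n+O(1)$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=\max(129,\lceil 2c/\epsilon\rceil)$. Parts (i) and (ii) follow from
Theorem~\ref{thm:steps}, from~\eqref{eq:time}, and from the amortized bound above.
Since $b-1\ge2^7$, Claim~\ref{cl:space} gives $7L\le\lg n$. This yields (iv), and also
(iii), because $2L+2\le\max(2,4L)$.
\end{proof}

The $O(1)$ words in (iv) are the working registers. The total is therefore below
$1.5\lg n$ words once $n$ exceeds an absolute constant; before that, the entire synopsis
has $O(1)$ bits.

\section{The time-memory trade-off}\label{sec:tradeoff}

None of the constants in~\eqref{eq:time} depends on $b$, so the base may grow with the
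length of the list.

\begin{theorem}
Let a bound $N\ge n$ and an integer $1\le k\le\lg N$ be given. With one list-step and $O(1)$
worst-case time per forward step, back-steps can be supported in worst-case time
\begin{enumerate}
\item[(a)] $O(kN^{1/k})$, using $2k$ pebbles; or
\item[(b)] $O(k)$, using $O(kN^{1/k})$ pebbles.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=\lceil N^{1/k}\rceil+4\ge6$. Then $(b-1)^k>N$, so $L\le k-1$. Part (a) follows
from Claim~\ref{cl:space} and~\eqref{eq:time}.

For (b), we let $R_j$ run from $A_j-b^j$ to $A_j$ and leave pebbles for the level below.
The anchor $A_j$ is now just a number, and the lag is $\ell_j=A_j-R_j$, initially zero.
The slack is defined as before. Call every integer a $0$-mark. Level $j$ gets a table $T_j$
of $2b$ pebbles, in which a $(j-1)$-mark $z>0$ is \emph{saved} in slot
$\lfloor z/b^{j-1}\rfloor\bmod 2b$. Marks $z\le0$ are never written and count as always
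present, since the head supplies them.

A forward step advances $C$ and saves it in $T_1$. If the new position $x$ is a $j$-mark,
$j\ge1$, it also saves $C$ in $T_{j+1}$ and sets $A_j=x$ and $R_j\gets C$.
A back-step from a $j$-mark $x$, $j\ge1$, first sets $A_j=x-b^j$ and copies $R_j$ from the
entry of $T_{j+1}$ for $t=x-2b^j$. Every back-step then runs B2 with $2$ in place of $2b$,
and copies $C$ from the entry of $T_1$ for $x-1$. Whenever $R_j$ lands on a $(j-1)$-mark,
by copying or by advancing, it is saved in $T_j$.

We claim that between steps $0\le\ell_j\le\min\bigl(b^j,\,2\max(0,\sigma_j)\bigr)$, and that
\[
   T_j\text{ holds all $(j-1)$-marks in }[A_j-b^j,\,R_j]\cup[A_j,\,x].
\]
Every mark written to $T_j$ during a step, or required after it, lies in
$[A_j-b^j,A_j+b^j)$ for the new value of $A_j$. The $2b$ marks of this window have distinct
slots, so no required entry is overwritten.

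A forward step adds at most the new position to the required entries, and saves it.
At each level it either makes the lag zero, or keeps the lag and does not decrease
the slack.

In a back-step from a $j$-mark $x$ we have $\sigma_j<0$. So $\ell_j=0$, and $T_j$ covers
$[x-b^j,x]$, which contains the new interval $[A_j,x-1]$. The $j$-mark $t$ is present in
$T_{j+1}$: either $t\ge A_{j+1}$, or else $\sigma_{j+1}<0$ and $T_{j+1}$ covers all of
$[A_{j+1}-b^{j+1},x]$, which contains $t$. The new lag is $b^j$, and this is at most
$2\sigma_j$ by~\eqref{eq:slack}. In the rest of any back-step, each runner saves the marks
it reaches, and whenever a slack drops by one, the lag drops by two or becomes zero.
Finally $x-1\ge A_1$, so the new cursor is found in $T_1$. This proves the claim.

Levels are opened as before, and only $T_1,\ldots,T_k$ are used. They need no
initialization. There are $O(kb)$ pebbles, and a back-step spends $O(1)$ time per level.
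\end{proof}

\section{Conclusions}\label{sec:end}

The theorem of Matias and Porat follows from one condition on each level: the runner's
remaining distance is at most its speed times the number of turns it is sure to get.
This condition covers worst-case time, changes of direction, and the dependence on $i$
together. Disjoint marks give constant-time forward steps, and the choice of base gives
the remaining bounds.

\end{document}
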